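\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\Ax}{\mathcal A}

\title{A short solution of the multiple conjugacy problem\\ for non-elliptic tuples in graphs of free abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be the fundamental group of a finite graph of finitely generated free abelian groups. Beeker proved that conjugacy of two $n$-tuples of $G$ is decidable when the first one generates a non-elliptic subgroup. We give a short elementary proof, which uses only basic Bass--Serre theory and linear algebra.
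\end{abstract}

\section{Introduction}

A \emph{$vGBS$ group} is the fundamental group $G$ of a finite graph of groups $\Gamma$ whose vertex and edge groups are free abelian of finite rank. An element or a subgroup of $G$ is \emph{elliptic} if it fixes a vertex of the Bass--Serre tree $\T$ of $\Gamma$. The other elements are \emph{hyperbolic}. We are concerned with the following question.

\begin{problem}[Multiple conjugacy problem]
Given $A=(a_1,\dots,a_n)$ and $B=(b_1,\dots,b_n)$ in $G^n$, decide whether some $g\in G$ satisfies $ga_ig^{-1}=b_i$ for all $i$.
\end{problem}

Some hypothesis is needed: O.~Bogopolski, A.~Martino and E.~Ventura \cite{BMV} constructed groups $\Z^4\rtimes F_p$, with $F_p$ free, in which conjugacy of elliptic elements is undecidable. B.~Beeker showed that the elliptic case is the only one to exclude.

\begin{theorem}[{\cite[Theorem 1.2]{Bee}}]\label{main}
There is an algorithm which, given $\Gamma$ and two tuples $A,B\in G^n$ such that $\langle a_1,\dots,a_n\rangle$ is not elliptic, decides whether $A$ and $B$ are conjugate in $G$, and returns a conjugating element if they are.
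\end{theorem}

The only earlier proof we know is the one in \cite{Bee}. It computes the centralizer of a hyperbolic element (\S5), develops a theory of the modulus of such an element (\S6), and uses it to decide how an axis meets a characteristic space (\S7). One case then remains, which is settled in \S8 by quoting the solution of the multiple conjugacy problem in polycyclic groups \cite{GS,BCRS}. The proof below needs none of these four steps.

Here is an outline. We may assume that $a=a_1$ is hyperbolic, and that the conjugating element has the form $xa^k$, where $x$ lies in the stabilizer $G_v$ of a vertex on the axis of $a$. For each $k$, finding $x$ is a linear problem. So the difficulty is to control $k$. For this we consider, in the group $G^n$, the tuples $A_k=a^kAa^{-k}$ and their successive quotients
$$C_k=A_{k+1}A_k^{-1}.$$
Either the length of some entry of $A_k$ starts to grow, which bounds $k$, or the $C_k$ end up in the abelian group $G_v^n$. In the second case \emph{the unknown $x$ commutes with $C_k$ and disappears}, leaving an equation $M^ku=w$ with $M$ an integer matrix. This equation bounds $k$, unless the sequence $(C_k)$ is periodic. But then $(A_k)$ is a finite union of arithmetic progressions, and $k$ becomes one more unknown in the linear problem. This is proposition \ref{dichotomy}.

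Several ingredients are borrowed. The reduction to $xa^k$ in section \ref{multiple} follows \cite[\S4]{Bee}. The linear nature of the problem in $G_v$, and the idea that characteristic spaces constrain $k$, are also Beeker's; he moreover uses a commutator to compare two axes \cite[\S7]{Bee}. The equation $M^ku=w$ is the orbit problem of R.~Kannan and R.~Lipton \cite{KL}, whose role in the conjugacy problem of $\Z^d\rtimes\Z$ is known \cite{BMV,CK}. We need only an easy case, which we prove by their method in lemma \ref{orbit}.

\section{Preliminaries}\label{prelim}

This section recalls standard material from \cite[I.5 and I.6]{Serre} and \cite[\S1]{Bass}.

\subsection{Conventions}

\paragraph{Path forms}
For an oriented edge $e$ of $\Gamma$, let $\alpha_e$ and $\omega_e=\alpha_{\bar e}$ be the injections of $G_e=G_{\bar e}$ into the groups of its initial and terminal vertices. They are given by integer matrices. The \emph{path group} is generated by the vertex groups and by letters $t_e$, subject to the relations
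$$t_{\bar e}=t_e^{-1},\qquad \alpha_e(u)\,t_e=t_e\,\omega_e(u)\quad(u\in G_e).$$
A \emph{path form} of length $p$ is a word $c_0t_{e_1}c_1\cdots t_{e_p}c_p$, where $e_1,\dots,e_p$ is a path in $\Gamma$ and $c_0,\dots,c_p$ belong to the groups of its successive vertices. We fix a base vertex $v$. Then $G$ is the subgroup of the path group represented by the path forms from $v$ to $v$.

A path form is \emph{reduced} if it has no subword $t_e\,\omega_e(u)\,t_{\bar e}$. Such a subword can be detected by linear algebra over $\Z$ and replaced by $\alpha_e(u)$, so reduced forms are computable. By \cite[I.5.2, Theorem 11]{Serre}, the vertex groups embed in the path group, and a reduced form of positive length never represents $1$. The next lemma is a well-known consequence; see for instance \cite[\S2]{Weiss}.

\begin{lemma}\label{normal}
Let $\gamma=c_0t_{e_1}\cdots t_{e_p}c_p$ and $\gamma'=c'_0t_{e'_1}\cdots t_{e'_{p'}}c'_{p'}$ be reduced forms with the same endpoints. They represent the same element if and only if their paths coincide and there are $u_j\in G_{e_j}$, $1\le j\le p$, such that
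\begin{equation}\label{system}
\omega_{e_j}(u_j)\,c'_j=c_j\,\alpha_{e_{j+1}}(u_{j+1})\qquad(0\le j\le p),
\end{equation}
where the factors involving $u_0$ and $u_{p+1}$ are omitted.
\end{lemma}

\begin{proof}
The condition is sufficient by the defining relations. Conversely, suppose that $\gamma^{-1}\gamma'=1$. If $p+p'=0$ then $c_0=c'_0$. Otherwise the form $\gamma^{-1}\gamma'$ admits a reduction, necessarily at the junction. So $e_1=e_1'$ and $c'_0=c_0\alpha_{e_1}(u_1)$ for some $u_1$. Cancelling $c_0t_{e_1}$ gives $c_1t_{e_2}\cdots c_p=(\omega_{e_1}(u_1)c'_1)t_{e'_2}\cdots c'_{p'}$, and induction applies.
\end{proof}

\paragraph{Characteristic spaces}
The \emph{characteristic space} $\Ax_g$ of $g\in G$ is its fixed subtree in $\T$ if $g$ is elliptic, and its axis otherwise. Let $l(g)$ be the translation length of $g$. For every vertex $v'$ of $\T$, the segment $[v',gv']$ contains a vertex of $\Ax_g$, and
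\begin{equation}\label{displacement}
d(v',gv')=l(g)+2\,d(v',\Ax_g).
\end{equation}
We also use Serre's lemma \cite[I.6.5, Corollary 2]{Serre}: if all the $a_i$ and all the products $a_ia_j$ are elliptic, then so is $\langle a_1,\dots,a_n\rangle$.

\paragraph{Tuples}
Tuples are multiplied and inverted in the group $G^n$, on which $G$ acts by the automorphisms $A\mapsto gAg^{-1}=(ga_1g^{-1},\dots,ga_ng^{-1})$.

\subsection{Computing in the tree}\label{tree}

The vertices of $\T$ above a vertex $w$ of $\Gamma$ form one $G$-orbit. They are the cosets $\gamma G_w$, with $\gamma$ a path form from $v$ to $w$. We still write $v$ for the coset $G_v$. The segment from $\gamma G_w$ to $\gamma'G_{w'}$ is read off the prefixes of a reduced form of $\gamma^{-1}\gamma'$, so segments and distances are computable. In particular
$$|g|=d(v,gv)$$
is the length of a reduced form of $g$. It vanishes exactly on $G_v$, and it is invariant under conjugation by $G_v$.

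Minimizing \eqref{displacement} over the vertices of $[v,gv]$ yields $l(g)$ and a vertex of $\Ax_g$. Finally, any vertex $\gamma G_w$ can be made the base vertex, by rewriting each $g\in G$ as $\gamma^{-1}g\gamma$.

\section{Two linear problems}\label{linear}

\begin{lemma}\label{local}
Given $A,B\in G^n$ and $Y\in G_v^n$, we can decide whether there are $x\in G_v$ and $q\in\Z$ such that $x\,Y^qA\,x^{-1}=B$, and find them if they exist.
\end{lemma}

\begin{proof}
Write $Y=(y_1,\dots,y_n)$ and take reduced forms of all $a_i$ and $b_i$. In the form of $a_i$, multiply the first term $c_0$ by $xy_i^q$ and the last term $c_p$ by $x^{-1}$. The result represents $xy_i^qa_ix^{-1}$, and it is reduced whatever $x$ and $q$ are. By lemma \ref{normal}, there is no solution unless $a_i$ and $b_i$ have the same path for every $i$. If they do, write down the equations \eqref{system} for every $i$, with separate unknowns $u_{i,j}$. As vertex and edge groups are free abelian, this is a finite system of linear equations over $\Z$ in $q$ and the coordinates of $x$ and the $u_{i,j}$. We solve it by Smith normal form.
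\end{proof}

\begin{lemma}\label{orbit}
Given an endomorphism $M$ of $\Z^d$ and $u,w\in\Z^d$, we can compute either an integer $K$ such that $M^ku\ne w$ for all $k>K$, or integers $j\ge0$ and $m\ge1$ such that $M^{j+m}u=M^ju$.
\end{lemma}

\begin{proof}
Compute the $\Q$-span $V$ of $u,Mu,M^2u,\dots$ and the minimal polynomial $P$ of $M$ on $V$. If $w\notin V$, take $K=0$. Otherwise write $w=R(M)u$ with $R\in\Q[X]$. Then $M^ku=w$ if and only if $P$ divides $X^k-R$. Exact computation with the roots of $P$, which are algebraic numbers, tells us which of the following cases apply.
\begin{itemize}
\item Some root $\lambda$ has $|\lambda|>1$. Then $M^ku=w$ implies $|\lambda|^k=|R(\lambda)|$, which bounds $k$.
\item Some multiple root $\lambda$ has $|\lambda|=1$. Then $M^ku=w$ implies $k\lambda^{k-1}=R'(\lambda)$, so $k=|R'(\lambda)|$.
\item All roots have modulus at most $1$, and those of modulus $1$ are simple. By the Jordan form, the sequence $(M^ku)$ is bounded. It lies in $\Z^d$, so it repeats a value, and we list its terms until it does.\qedhere
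\end{itemize}
\end{proof}

\section{Conjugation by powers of a hyperbolic element}\label{powers}

In this section $A,B\in G^n$ are given, the element $a=a_1$ is hyperbolic, and $v$ lies on its axis. For $k\in\Z$ we put $A_k=a^kAa^{-k}$.

\begin{proposition}\label{dichotomy}
We can compute one of the following:
\begin{itemize}
\item[(i)] an integer $K$ such that, for $k>K$, no element of $G_v$ conjugates $A_k$ to $B$;
\item[(ii)] an integer $m\ge1$ and a tuple $Y\in G_v^n$ such that $A_{k+m}=YA_k$ for all $k\in\Z$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $C_k=A_{k+1}A_k^{-1}$, so that $C_{k+1}=aC_ka^{-1}$. Put also $f_i(k)=|a^ka_ia^{-k}|$. We search in parallel for
\begin{itemize}
\item[(a)] an index $i$ and an integer $s\ge0$ such that $f_i(s+1)>f_i(s)$;
\item[(b)] integers $0\le s\le r$ such that $C_s,\dots,C_{r+1}\in G_v^n$ and $C_{r+1}\in\langle C_s,\dots,C_r\rangle$.
\end{itemize}
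Each candidate can be tested using reduced forms and linear algebra.

\medskip\noindent\emph{Step 1: the search stops.}
Let $(v_0=v,v_1,\dots)$ be the half-line of $\Ax_a$ through the vertices $a^{-k}v$, $k\ge0$. By \eqref{displacement},
$$f_i(k)=l(a_i)+2\,d(a^{-k}v,\Ax_{a_i}).$$
In a tree, once a half-line takes a step away from a subtree, all its later steps lead away from it too. If it never takes such a step, it eventually stays in the subtree.

So if (a) never occurs, our half-line eventually stays in every $\Ax_{a_i}$. There are then integers $\tau_i=\pm l(a_i)$ such that $a_iv_j=v_{j+\tau_i}$ for all large $j$. Shifts commute, so the entries $aa_ia^{-1}a_i^{-1}$ of $C_0$ fix $v_j$ for all large $j$. Hence there is $s\ge0$ such that they fix $a^{-k}v$ for all $k\ge s$, which means that $C_k\in G_v^n$ for all $k\ge s$. In the finitely generated abelian group $G_v^n$, the ascending chain of subgroups $\langle C_s,\dots,C_r\rangle$, $r\ge s$, stabilizes. Thus (b) occurs.

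\medskip\noindent\emph{Step 2: the search finds} (a).
The half-line has taken a step away from $\Ax_{a_i}$ before reaching $a^{-s-1}v$, so $f_i$ is strictly increasing from $s$ on, and $f_i(k)\ge k-s$. If an element of $G_v$ conjugates $A_k$ to $B$, then $f_i(k)=|b_i|$. So (i) holds with $K=s+|b_i|$.

\medskip\noindent\emph{Step 3: the search finds} (b).
Conjugation by $a$ maps the free abelian group $\Lambda=\langle C_s,\dots,C_r\rangle\subset G_v^n$ into itself. We compute a basis of $\Lambda$ and the matrix $M$ of this endomorphism. For all $k\ge s$ we have $C_k=M^{k-s}(C_s)\in\Lambda$.

Let $D=(b_1Bb_1^{-1})B^{-1}$. Suppose that $xA_kx^{-1}=B$, with $x\in G_v$ and $k\ge s$. The first entries give $xax^{-1}=b_1$, so $x$ conjugates $C_k=(aA_ka^{-1})A_k^{-1}$ to $D$. But $G_v$ is abelian, so $xC_kx^{-1}=C_k$. Therefore
\begin{equation}\label{key}
M^{k-s}(C_s)=D.
\end{equation}
If $D\notin\Lambda$, then (i) holds with $K=s$. Otherwise we apply lemma \ref{orbit} to $M$, $C_s$ and $D$. Either it bounds the solutions $k$ of \eqref{key}, which gives (i), or it returns $m\ge1$ such that $C_{k+m}=C_k$ for some $k\ge s$. In the latter case, conjugating by powers of $a$ shows that $C_{k+m}=C_k$ for all $k\in\Z$. Then every $C_k$ lies in the abelian group $\Lambda$, and the product over a period
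$$Y=C_{k+m-1}\cdots C_{k+1}C_k=A_{k+m}A_k^{-1}$$
does not depend on $k$. This is (ii).
\end{proof}

\begin{corollary}\label{coset}
We can decide whether some element $xa^k$, with $x\in G_v$ and $k\in\Z$, conjugates $A$ to $B$, and find one if it exists.
\end{corollary}

\begin{proof}
Replacing $(A,B)$ by $(A^{-1},B^{-1})$ replaces $a$ by $a^{-1}$ and does not change the question. We apply proposition \ref{dichotomy} to both pairs.

If we obtain two bounds $K$ and $K'$, then every solution satisfies $-K'\le k\le K$. For each such $k$ we solve $xA_kx^{-1}=B$ by lemma \ref{local}, with $Y=1$.

Otherwise we obtain (ii) for one of the pairs, say $(A,B)$. Then $A_{j+qm}=Y^qA_j$ for all $j,q\in\Z$. For each $j=0,\dots,m-1$ we solve $xY^qA_jx^{-1}=B$ by lemma \ref{local}.
\end{proof}

\section{Multiple conjugacy problem}\label{multiple}

\begin{proof}[Proof of theorem \ref{main}]
By Serre's lemma and section \ref{tree}, we can find a hyperbolic element among the $a_i$ and the $a_ia_j$. We insert it at the beginning of $A$, and insert the corresponding element $b_i$ or $b_ib_j$ at the beginning of $B$. The set of conjugating elements is unchanged, so we may assume that $a=a_1$ is hyperbolic. If $b=b_1$ is elliptic, the tuples are not conjugate. Otherwise we move the base vertex $v$ onto $\Ax_a$, and we compute a vertex $v'$ of $\Ax_b$. For each vertex of $[v',bv']$ in the orbit of $v$, we choose an element of $G$ sending $v$ to it. Let $H$ be the finite set of these elements.

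Suppose that $gAg^{-1}=B$. Then $gv\in\Ax_b$, so $b^{-k}gv=hv$ for some $k\in\Z$ and $h\in H$. Since $b^{-k}g=ga^{-k}$, this says that $g=hxa^k$ with $x\in G_v$.

Hence $A$ and $B$ are conjugate if and only if, for some $h\in H$, an element $xa^k$ conjugates $A$ to $h^{-1}Bh$. Corollary \ref{coset} decides this for each $h$. When it finds $xa^k$, we return $hxa^k$.
\end{proof}

\begin{remark}
The orbit problem is already part of the theorem: in $\Z^d\rtimes_M\langle a\rangle$, with $M\in GL_d(\Z)$, the pairs $(a,u)$ and $(a,w)$ are conjugate exactly when $w=M^ku$ for some $k\in\Z$. The arithmetic progressions of case (ii) appear in the Heisenberg group $\langle u,z\rangle\rtimes\langle a\rangle$, where $z$ is central and $aua^{-1}=zu$. There $A=(a,u)$ gives $A_k=(a,z^ku)$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bass}
H.~Bass.
\newblock Covering theory for graphs of groups.
\newblock {\em J. Pure Appl. Algebra}, 89:3--47, 1993.

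\bibitem{BCRS}
G.~Baumslag, F.~B. Cannonito, D.~J.~S. Robinson, and D.~Segal.
\newblock The algorithmic theory of polycyclic-by-finite groups.
\newblock {\em J. Algebra}, 142(1):118--149, 1991.

\bibitem{Bee}
B.~Beeker.
\newblock Multiple conjugacy problem in graphs of free abelian groups.
\newblock {\em Groups Geom. Dyn.}, 9(1):1--27, 2015.
\newblock Numbering refers to arXiv:1106.3978.

\bibitem{BMV}
O.~Bogopolski, A.~Martino, and E.~Ventura.
\newblock Orbit decidability and the conjugacy problem for some extensions of groups.
\newblock {\em Trans. Amer. Math. Soc.}, 362(4):2003--2036, 2010.

\bibitem{CK}
B.~Cavallo and D.~Kahrobaei.
\newblock A polynomial time algorithm for the conjugacy decision and search problems in free abelian-by-infinite cyclic groups.
\newblock arXiv:1410.5297, 2014.

\bibitem{GS}
F.~Grunewald and D.~Segal.
\newblock Conjugacy in polycyclic groups.
\newblock {\em Comm. Algebra}, 6(8):775--798, 1978.

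\bibitem{KL}
R.~Kannan and R.~J. Lipton.
\newblock Polynomial-time algorithm for the orbit problem.
\newblock {\em J. ACM}, 33(4):808--821, 1986.

\bibitem{Serre}
J.-P. Serre.
\newblock {\em Trees}.
\newblock Springer-Verlag, Berlin, 1980.

\bibitem{Weiss}
A.~Wei{\ss}.
\newblock A logspace solution to the word and conjugacy problem of generalized Baumslag--Solitar groups.
\newblock arXiv:1602.02445, 2016.

\end{thebibliography}

\end{document}
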